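\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\IP}[1]{\langle #1 \rangle}
\newcommand{\bg}{\overline{g}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Scalar curvature and nilpotent symmetry]{Weighted scalar curvature and
four-dimensional generalized Ricci flows with nilpotent symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gindi and Streets that
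four-dimensional generalized Ricci flows on nilpotent principal bundles over a
circle are immortal and of type III. The sharp first-order estimate is read off
from the evolution of Perelman's scalar curvature, weighted by the volume of the
fibers. The curvature bound then follows from the Riccati equation, and the case
of equality classifies blowdown limits.
\end{abstract}


\maketitle

\section{Introduction}

A family of Riemannian metrics $\bg_t$ and closed three-forms $H_t$ solves
\emph{generalized Ricci flow} (cf.\ \cite{GFS}) when
\[
\partial_t \bg=-2\Rc+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
\]
with $H^2(X,Y)=\IP{i_XH,i_YH}$. Nilpotent symmetry appears when such flows
collapse with bounded curvature \cite{Lott,GScollapse}. Motivated by this, Gindi
and Streets \cite{GS} studied invariant solutions on four-dimensional principal
bundles $P\to M$ over a circle. The aim of this paper is a simpler proof of
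their main theorem, which we state with its sharp constants
\cite[Theorems 1.1 and 3.10]{GS}. Here $g$ is the metric induced on $M$, $G$ is
the fiber metric and $DG$ its horizontal derivative, $[,]$ is the bracket of
invariant vertical fields, and $H^{\mathfrak G}$ is the restriction of $H$ to
the fibers.

\begin{thm}[Gindi--Streets]\label{t:main}
Let $\mathcal G$ be a three-dimensional nilpotent Lie group and $P\to M$ a
$\mathcal G$-principal bundle over a circle. For any invariant initial data
$(\bg,H)$, the invariant solution of generalized Ricci flow exists on
$[0,\infty)$. There is a universal constant $C$ such that, with
$Q=|DG|^2+\tr_gH^2$,
\[
|\Rm|+|H|^2\le\frac Ct,\qquad |[,]|^2\le\frac2{3t},\qquad
|H^{\mathfrak G}|^2\le\frac2t,\qquad Q\le\frac2t .
\]
Moreover $t^{-1/2}\diam(g(t))$ is nonincreasing, and if $Q_0=\max Q(\cdot,0)$
then
\[
\diam(g(t))\le\left(1+\tfrac12Q_0t\right)^{1/2}\diam(g(0)).
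\]
\end{thm}

\begin{rmk}
The diameter bound is printed in \cite{GS} as
$\diam(g(t))\le\diam(g(0))\,t^{1/2}$. This cannot hold for $t<1$, because the
diameter is nondecreasing. The argument given there yields
$\diam(g(t))\le\diam(g(1))\,t^{1/2}$ for $t\ge1$, which is contained in
Theorem \ref{t:main}.
\end{rmk}

The heart of the theorem is the bound $Q\le2/t$. In \cite{GS} it is obtained by
differentiating the reduced equations for $G$, $H$ and the principal connection,
computing the evolutions of $|DG|^2$ and $\tr_gH^2$ separately, and regrouping
the result into squares. The curvature is then bounded by differentiating the
system once more and applying a second maximum principle. For Ricci flow
($H=0$), Lott and \v Se\v sum \cite{LS} had earlier treated two-torus fibers,
and Wood \cite{Wood} has recently treated nilpotent fibers of every dimension by
extending the bracket flow to Lie algebroids.

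Our proof never computes the evolution of $DG$, of the connection, or of the
mixed components of $H$. If $e^f$ is the volume density of the fibers, then
\[
R-\tfrac1{12}|H|^2+2\Delta f-|\nabla f|^2
=-\tfrac14Q-\tfrac14|[,]|^2-\tfrac1{12}|H^{\mathfrak G}|^2 .
\]
The left side is the weighted scalar curvature. Its evolution follows from the
Bianchi identity on any manifold, with the squares already assembled
(Proposition \ref{p:perelman}). The last two terms on the right are constant
multiples of $G_{33}^2/\det G$ and $1/\det G$, which are easy to differentiate.
Subtracting gives the evolution of $Q$. No further evolution equation is needed
for the curvature: the Riccati equation bounds its averages along normal
geodesics, and the standard smoothing estimate turns this into a pointwise
bound.

The same computation recovers the second result of \cite{GS} (Theorem 1.3
there). We refer to Theorem \ref{t:limit} for the explicit statement.

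\begin{thm}[Gindi--Streets]\label{t:conv}
The blowdown limits of the flows in Theorem \ref{t:main} which are again defined
on a $\mathcal G$-principal bundle over a circle lie in a canonical
finite-dimensional family.
\end{thm}

In place of the energy functional of \cite{GS} we use the length of the base
divided by $\sqrt t$, following \cite{LS}. The other ingredients also have a
history. Proposition \ref{p:perelman} is a form of Perelman's computation
\cite{Perelman}, extended to $H\neq0$ in \cite{OSW,GFS,Streets}; we include its
proof. The fiber volume enters the integral monotonicity formulas of
\cite{Lott,GScollapse}, and \cite{Gindi} develops such formulas further for
nilpotent fibers. The sign in Proposition \ref{p:ab} reflects the concavity of
the scalar curvature of left-invariant metrics, as in Heber \cite{Heber} and
B\"ohm--Lafuente \cite[\S 9]{BL}. The contribution here is to combine these
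pointwise so that they replace the computations of \cite[\S 3]{GS}.

\section{Setup and Background}

The symbols $\nabla,\Delta,\Rm,\Rc,R$ refer to $\bg$. Norms of tensors,
including forms, are sums over all indices, and $C$ denotes a universal constant
which may change from line to line. The only properties of $\mathcal G$ we use
are that its Lie algebra is nilpotent of dimension three, hence abelian or
Heisenberg, and that $|\det\Ad|=1$.

\subsection{Invariant structures on \texorpdfstring{$P$}{P}}

Orient $M$, let $s$ be arclength for $g$, and let $\nu=\nabla s$ be the unit
normal of the fibers. Thus $\nabla_\nu\nu=0$. A prime denotes the Lie derivative
along $\nu$, and a dot denotes $\partial_t$. Invariant functions are regarded as
functions on $M$. The tensor $DG$ is $ds\otimes G'$, and the shape operator of
the fibers is $A=\nabla\nu=\frac12G^{-1}G'$. We set
\[
\beta=i_\nu H,\qquad a=\tfrac12|[,]|^2,\qquad b=\tfrac16|H^{\mathfrak G}|^2,
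\]
so that
\begin{equation}\label{e:norms}
Q=|G'|^2+|\beta|^2=4|A|^2+|\beta|^2,\qquad |H|^2=6b+3|\beta|^2 .
\end{equation}

\begin{defn}
Fix $m\in M$ and a time $t_0$. On the fiber over $m$ choose invariant vertical
fields $e_1,e_2,e_3$, orthonormal at time $t_0$, with $e_3$ central and
$[e_1,e_2]=\lambda e_3$. Transport them to nearby fibers by the flow of
$\nu(t_0)$, which preserves invariance and brackets, and keep them fixed in time.
We call this an \emph{adapted frame centered at} $(m,t_0)$.
\end{defn}

In an adapted frame $G$ is a matrix-valued function, equal to the identity $I$
at the center. Put $c=H(e_1,e_2,e_3)$. Applying Gram--Schmidt to the frame,
starting with $e_3$, gives
\begin{equation}\label{e:ab}
a=\frac{\lambda^2G_{33}^2}{\det G},\qquad b=\frac{c^2}{\det G}.
\end{equation}

Let $\xi_i$ be the Killing fields generated by a fixed basis of the Lie algebra,
and define $f=\frac12\log\det\bg(\xi_i,\xi_j)$. This function is invariant
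because $|\det\Ad|=1$. Both the $\xi_i$ and the $e_i$ commute with $\nu(t_0)$, so
along an integral curve the two frames differ by a constant matrix. Hence
$f=\frac12\log\det G+\text{const}$ and $f'=\tr A$. We write
\[
\divg_f=\divg-\,i_{\nabla f},\qquad \Delta_f=\divg_f d,\qquad
S=R-\tfrac1{12}|H|^2+2\Delta f-|\nabla f|^2 .
\]

\subsection{The flow in the canonical gauge}

We take two facts from the general theory of the flow.
\begin{enumerate}
\item[(F1)] There is a unique solution on a maximal interval $[0,t_{\max})$. If
$t_{\max}<\infty$, then $|\Rm|$ is unbounded
(\cite[Theorem 1.3]{Li}, \cite[Theorem 5.23]{GFS}).
\item[(F2)] If $|\Rm|+|H|^2\le K$ on the time interval $[t-K^{-1},t]$, then
$|\nabla\Rm|\le CK^{3/2}$ at time $t$ (\cite[Theorem 1.4]{Li}, after rescaling
to $K=1$).
\end{enumerate}
These are stated for closed manifolds, and hold with the same proofs for
invariant solutions on $P$. Indeed, DeTurck's trick with an invariant background
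metric gives a parabolic system on the compact manifold $M$, and the maximum
principle is only applied to invariant functions.

Pulling a solution back by the flow of the invariant vector field $-\nabla f$
puts it in the \emph{canonical gauge} of \cite{Lott,GScollapse}:
\begin{equation}\label{e:flow}
\partial_t\bg=k:=-2(\Rc+\nabla^2f)+\tfrac12H^2,\qquad
\partial_tH=dB,\quad B:=\divg_fH .
\end{equation}
This does not affect the assertions of Theorem \ref{t:main}, and we assume
\eqref{e:flow} from now on. With $\beta^2(X,Y)=\IP{i_X\beta,i_Y\beta}$, define
\[
T=G''-G'G^{-1}G'+\beta^2,\qquad J=\diag(1,1,-1),\qquad N=aJ+bI .
\]

\begin{prop}\label{p:reduce}
An invariant function $u$ satisfies $\Delta_fu=u''$. In an adapted frame $c$ is
constant in space and time, and at the center
\[
k(\nu,\nu)=\tfrac12Q,\qquad \dot G=T+N,\qquad S=-\tfrac14Q-\tfrac12(a+b).
\]
In particular $\dot g=\frac12Qg$.
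\end{prop}

\begin{proof}
The Hessian of $u$ has normal component $u''$ and vertical part $u'GA$. Thus
$\Delta u=u''+f'u'$, which is the first claim. Every invariant two-form $\omega$
satisfies $d\omega(e_1,e_2,e_3)=-\omega(\lambda e_3,e_3)=0$. Since $H'=d\beta$
and $\dot H=dB$, it follows that $c$ is constant.

The Gauss and Riccati equations give $\Rc(\nu,\nu)=-f''-|A|^2$ and
$\Rc|_{\rm vert}=\Rc_G-G(A'+f'A)$. Therefore
\[
(\Rc+\nabla^2f)(\nu,\nu)=-|A|^2,\qquad (\Rc+\nabla^2f)|_{\rm vert}=\Rc_G-GA' .
\]
Here $2GA'=G''-G'G^{-1}G'$, and at the center $\Rc_G=-\frac a2J$ \cite{Milnor}.
Also $H^2(\nu,\nu)=|\beta|^2$ and $H^2|_{\rm vert}=2bG+2\beta^2$. Substitution in
\eqref{e:flow} gives $k(\nu,\nu)$ and $\dot G$. Next,
\[
R+2\Delta f-|\nabla f|^2=\tr(\Rc+\nabla^2f)+f''=-\tfrac12a-|A|^2,
\]
and \eqref{e:norms} gives $S$. Finally $g^{-1}$ is the restriction of $\bg^{-1}$
to covectors pulled back from $M$, so $\dot g=k(\nu,\nu)g$.
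\end{proof}

\section{Global existence and type III decay}

We compute the evolution of $S$, then those of $a$ and $b$, and subtract to find
that of $Q$. For invariant functions we write $\Box u=\dot u-u''$.

\subsection{Evolution of \texorpdfstring{$S$}{S}}

The first identity uses no symmetry.

\begin{prop}\label{p:perelman}
Suppose $(\bg_t,H_t)$ satisfies \eqref{e:flow} and $dH=0$, where $f_t$ is any
smooth family of functions. Then
\[
(\partial_t+\Delta_f)S=\tfrac12|k|^2+\tfrac12|B|^2+\Delta_f(2\dot f-\tr k).
\]
\end{prop}

\begin{proof}
Let $R_f=R+2\Delta f-|\nabla f|^2$ and $\zeta_i=H_{ipq}B_{pq}$. The usual
variation formulas
\begin{align*}
\dot R&=\divg\divg k-\Delta\tr k-\IP{\Rc,k},\\
\partial_t\Delta f&=\Delta\dot f-\IP{k,\nabla^2f}-\IP{\divg k-\tfrac12d\tr k,df},\\
\partial_t|\nabla f|^2&=2\IP{d\dot f,df}-k(\nabla f,\nabla f)
\end{align*}
combine to give
$\dot R_f=\divg_f\divg_fk-\IP{\Rc+\nabla^2f,k}+\Delta_f(2\dot f-\tr k)$.
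Moreover $\partial_t|H|^2=-3\IP{H^2,k}+2\IP{H,dB}$ and
$\divg_f\zeta=|B|^2+\frac13\IP{H,dB}$. Hence
\[
\dot S=\divg_f\left(\divg_fk-\tfrac12\zeta\right)+\tfrac12|k|^2+\tfrac12|B|^2
+\Delta_f(2\dot f-\tr k).
\]
The contracted Bianchi identity gives $\divg_f(\Rc+\nabla^2f)=\frac12dR_f$, and
$dH=0$ gives $\divg_fH^2=\zeta+\frac16d|H|^2$. Thus
$\divg_fk-\frac12\zeta=-dS$.
\end{proof}

\subsection{Evolution of
\texorpdfstring{$|[,]|^2$ and $|H^{\mathfrak G}|^2$}{the vertical terms}}

At the center of an adapted frame, consider the nonnegative quantities
\begin{align*}
E_a&=a\left(\IP{J,G'}^2+2(G_{13}')^2+2(G_{23}')^2+2\beta(e_1,e_2)^2\right),\\
E_b&=b\left((\tr G')^2+|\beta|^2\right).
\end{align*}

\begin{prop}\label{p:ab}
An invariant solution of \eqref{e:flow} satisfies
\begin{gather}
\Box a=-a(3a+b)-E_a,\qquad \Box b=-b(a+3b)-E_b,\label{e:minus}\\
(\partial_t+\Delta_f)(a+b)=|T|^2-|\dot G|^2+E_a+E_b.\label{e:plus}
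\end{gather}
\end{prop}

\begin{proof}
At the center $T-\beta^2=G''-(G')^2$, so
\[
(\log\det G)''=\tr(T-\beta^2),\qquad
(\log G_{33})''=(T-\beta^2)_{33}+(G_{13}')^2+(G_{23}')^2 .
\]
Note that $\tr\beta^2=|\beta|^2$ and $\IP{J,\beta^2}=2\beta(e_1,e_2)^2$. As
$\lambda$ and $c$ are constant, differentiating \eqref{e:ab} gives
\begin{align*}
\dot a&=-a\IP{J,\dot G},& a'&=-a\IP{J,G'},& a''&=-a\IP{J,T}+E_a,\\
\dot b&=-b\IP{I,\dot G},& b'&=-b\IP{I,G'},& b''&=-b\IP{I,T}+E_b.
\end{align*}
Now insert $\dot G=T+N$. Subtracting the last column from the first gives
\eqref{e:minus}. Adding these four equations instead gives \eqref{e:plus},
because $-\IP{N,2T+N}=|T|^2-|T+N|^2$.
\end{proof}

\subsection{Evolution of \texorpdfstring{$|DG|^2+\tr_gH^2$}{Q}}

Let $\alpha$ be the restriction of $k(\nu,\cdot)$ to vertical vectors. We will
not need a formula for it.

\begin{prop}\label{p:Q}
An invariant solution of \eqref{e:flow} satisfies
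\[
\Box Q=-\tfrac12Q^2-2\left(|T|^2+|B|^2+2|\alpha|^2+E_a+E_b\right).
\]
\end{prop}

\begin{proof}
Since $2\dot f=\tr_G\dot G$, we have $2\dot f-\tr k=-k(\nu,\nu)=-\frac12Q$.
Inserting this and $S=-\frac14Q-\frac12(a+b)$ into Proposition \ref{p:perelman}
gives
\[
\Box Q=-2|k|^2-2|B|^2-2(\partial_t+\Delta_f)(a+b).
\]
Here $|k|^2=\frac14Q^2+2|\alpha|^2+|\dot G|^2$, and the last term cancels against
the one in \eqref{e:plus}.
\end{proof}

\subsection{Immortality and the type III bounds}

\begin{cor}\label{c:first}
As long as the solution exists,
\[
a\le\frac1{3t},\qquad b\le\frac1{3t},\qquad
Q\le\frac{Q_0}{1+\frac12Q_0t}\le\frac2t .
\]
\end{cor}

\begin{proof}
Apply the maximum principle on $M$ to $\Box a\le-3a^2$, $\Box b\le-3b^2$ and
$\Box Q\le-\frac12Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Corollary \ref{c:first} contains the three sharp estimates. Together with
$\dot g=\frac12Qg$ it shows that $g(t)/t$ is nonincreasing and that
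$g(t)\le(1+\frac12Q_0t)g(0)$, which gives the diameter bounds. By
\eqref{e:norms} it also gives $a+|A|^2+|H|^2\le C/t$.

It remains to bound the curvature. Fix $t_1<t_{\max}$, and let $K$ be the maximum
of $t(|\Rm|+|H|^2)$ on $M\times[0,t_1]$. We may assume that $K\ge1$ and, after
parabolic rescaling, that the maximum is attained at time $1$. Then
$|\Rm|+|H|^2\le2K$ for $t\in[\frac12,1]$, so (F2) gives
$|\nabla\Rm|\le CK^{3/2}$ at time $1$. The rest of the argument takes place at
this time.

On the central fiber of an adapted frame, $A$ has constant components and the
connection coefficients of $G$ are $0$ or $\pm\frac12\sqrt a$. By the Gauss and
Codazzi equations, the components of $\Rm$ with at most one entry $\nu$ are
therefore bounded by $C(a+|A|^2)\le C$. The remaining components are those of
$\mathcal R=\Rm(\cdot,\nu)\nu$, which appears in the Riccati equation
\[
\nabla_\nu A+A^2+\mathcal R=0 .
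\]
Integrate this in a parallel frame along an integral curve of $\nu$ of length
$r$. Since $|A|\le C$, the average of $\mathcal R$ over the curve has norm at
most $C(1+r^{-1})$. Since $\nabla_\nu\nu=0$, we have
$|\nabla_\nu\mathcal R|\le|\nabla\Rm|$, so $\mathcal R$ differs from its average
by at most $CrK^{3/2}$. Thus
\[
K\le C\left(1+r^{-1}+rK^{3/2}\right)\qquad\text{for all }r>0 .
\]
The choice $r=K^{-3/4}$ gives $K\le CK^{3/4}$, so $K$ is bounded by a universal
constant. As $t_1$ was arbitrary, the type III estimate holds on $[0,t_{\max})$,
and $t_{\max}=\infty$ by (F1).
\end{proof}

\section{Convergence}

Let $(\bg,H)$ be an invariant solution of \eqref{e:flow} for $t\in(0,\infty)$. By
a \emph{blowdown limit over a circle} we mean an invariant solution
$(\bg_\infty,H_\infty)$ of \eqref{e:flow} on a $\mathcal G$-principal bundle
$P_\infty\to M_\infty$ which is the limit of
$\tau_j^{-1}\psi_j^*(\bg,H)(\tau_jt)$, uniformly for $t$ in compact subsets of
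$(0,\infty)$. Here $\tau_j\to\infty$, and the $\psi_j:P_\infty\to P$ are bundle
isomorphisms.

\subsection{Monotone length}

\begin{prop}\label{p:equality}
On a blowdown limit over a circle, $Q=2/t$, and $T$, $B$, $\alpha$, $E_a$, $E_b$
all vanish.
\end{prop}

\begin{proof}
Applying Corollary \ref{c:first} from initial times tending to $0$ shows that
$Q\le2/t$ for both the solution and its limit. The length $\ell(t)$ of the base
satisfies
\[
\frac d{dt}\,\frac{\ell}{\sqrt t}=\frac1{4\sqrt t}\int_M\Big(Q-\frac2t\Big)\,ds\le0 .
\]
So $\ell(t)/\sqrt t$ converges as $t\to\infty$, and
$\ell_\infty(t)/\sqrt t=\lim_j\ell(\tau_jt)/\sqrt{\tau_jt}$ is constant. The same
formula on $M_\infty$ now forces $Q=2/t$. Then $\Box Q=-\frac12Q^2$, and
Proposition \ref{p:Q} gives the rest.
\end{proof}

\subsection{Classification of limits}

\begin{thm}\label{t:limit}
After pulling back to the universal cover $\mathbb R$ of $M_\infty$, a blowdown
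limit over a circle has the form
\begin{align*}
\bg_\infty&=t\,dx^2+u(t)\left(e^{p_1x}\sigma_1^2+e^{p_2x}\sigma_2^2\right)
+w(t)\,e^{p_3x}\sigma_3^2,\\
H_\infty&=c\,\sigma_1\wedge\sigma_2\wedge\sigma_3 .
\end{align*}
Here the $\sigma_i$ are time-independent invariant one-forms with
$d\sigma_1=d\sigma_2=0$ and $d\sigma_3=-\lambda\,\sigma_1\wedge\sigma_2$. The
constants satisfy $\sum p_i=0$, $\sum p_i^2=2$ and $\lambda p_3=0$. Finally
$u(1)=w(1)=1$ and
\begin{equation}\label{e:ode}
\dot u=(a+b)u,\qquad \dot w=(b-a)w,\qquad
a=\frac{\lambda^2w}{u^2},\qquad b=\frac{c^2}{u^2w}.
\end{equation}
\end{thm}

\begin{proof}
We use Proposition \ref{p:equality}. Integrating $0=\tr_GT=2f''+|\beta|^2$ over
$M_\infty$ gives $\beta=0$, and then $f'=0$. For vertical $Y$, differentiating
$\bg_\infty(\nu,Y)=0$ in time gives $\IP{\dot\nu,Y}=-\alpha(Y)=0$, so the
horizontal distribution is fixed. From $Q=2/t$ we get $g(t)=t\,g(1)$.

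Let $x$ be arclength for $g(1)$. Extend an adapted frame centered at
$(x,t)=(0,1)$ over all of $\mathbb R$, and let $dx,\sigma_i$ be the coframe dual
to $\nu(1),e_i$. Since $\beta=0$ and $c$ is constant, $H_\infty$ is as claimed.
The equation $T=0$ reads $(G^{-1}G')'=0$, so $G(x,1)=e^{xX}$ with $X=G'(0,1)$.
Here $\tr X=2f'=0$ and $|X|^2=Q=2$. If $\lambda\neq0$, then $E_a=0$ gives
$X_{13}=X_{23}=\IP{J,X}=0$, whence $Xe_3=0$. So in either case we can rotate the
adapted frame to make $X=\diag(p_1,p_2,p_3)$, with $\lambda p_3=0$.

By the formulas for $a'$ and $b'$ in the proof of Proposition \ref{p:ab}, the
vanishing of $E_a$ and $E_b$ shows that $a$ and $b$ depend only on $t$. In our
frame the equation $\dot G=N$ becomes
\[
\dot G_{ij}=(a+b)G_{ij}-2a\,G_{i3}G_{j3}/G_{33}.
\]
Its unique solution with the given value at $t=1$ is
$G=\diag(ue^{p_1x},ue^{p_2x},we^{p_3x})$, where $u$ and $w$ solve the first two
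equations of \eqref{e:ode}. The last two follow from \eqref{e:ab}.
\end{proof}

The limit is thus determined by $\lambda$, $c$, the $p_i$, the length of
$M_\infty$ at time $1$, and the holonomy in $\mathcal G$. This proves Theorem
\ref{t:conv}. The properties listed in \cite[Theorem 4.5, Corollary 4.6]{GS} can
be read off from the formulas. For instance, if $c=0$ then
$u=w^{-1}=(1+3\lambda^2(t-1))^{1/3}$.

\begin{rmk}
If $\mathcal G$ itself is nilpotent, the holonomy acts unipotently on the Lie
algebra, so $G(x,1)$ grows at most polynomially in $x$. Theorem \ref{t:limit}
then shows that there is no blowdown limit over a circle, in agreement with
\cite[Corollary D]{Wood} for Ricci flow. Our proofs also cover groups such as
$\mathrm{Nil}_3\rtimes\mathbb Z$, with $\mathbb Z$ acting by a volume-preserving
automorphism, for which this obstruction can be absent.
\end{rmk}

\end{document}
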